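# Cascaded amplification of single impurities in a disordered gas of ultracold atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We amplify a single impurity in an ultracold gas by a cascade in which the atoms that have registered it act as the impurities of the next stage. Only uniform pulses and optical pumping are used, and the atomic positions are random and unknown. For a frozen gas we prove, from the full many-body Hamiltonian and with any prescribed confidence, that no atom is marked outside a spot around each impurity. With van der Waals interactions in three dimensions, the number of marked atoms grows with the duration $\tau$ as $\tau^3$, up to logarithms. The known Raman amplifier reaches $\tau^{1/3}$, and independent background atoms cannot exceed $\tau^{1/2}$. With dipolar interactions the growth is faster than any power of $\tau$. These are scaling results with large constants. For present experiments we show that repeating the Raman step suppresses its many-body background exponentially.

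---

A single neutral atom inside a quantum gas is hard to locate in one shot. Rydberg interactions help, because they let one atom control the internal state of many others [1,2]. Olmos, Li, Hofferberth and Lesanovsky [3] turned this into an imaging method in which a Raman pulse flips, or *marks*, the background atoms near an impurity. Related schemes use absorption [4], microwave transfer [5], optical pumping [6] or a Ramsey phase [7]. In all of them each background atom responds to the impurity directly, and interactions among background atoms are a source of error. This limits both the contrast and the amplification factor $G$, the number of atoms marked per impurity. Here we go beyond both limits in a disordered gas. Marked atoms pass the signal on, and interactions among background atoms can delay the erasure of a false mark but cannot prevent it.

Two benchmarks set the scale. Consider a gas of density $\rho$ in $D\le3$ dimensions, with van der Waals coefficients $C_6'$ between impurity and background and $C_6$ within the background. We set $\hbar=1$ and measure the duration by $\Lambda=\rho^{6/D}|C_6'|\tau$. The scheme of Ref. [3] has Rabi frequency $\Omega$, detuning $\Delta=C_6'/R_c'^6=C_6/R_c^6$ and duration $\tau=\pi\Delta/\Omega^2$. It gives $G\propto\rho R_c'^D$ and falsely marks a fraction $q\propto(\rho R_c^D\Omega^2/\Delta^2)^2$ of all atoms. At fixed $C_6/C_6'$ this means

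$$G\propto(\sqrt q\,\Lambda)^{D/(D+6)}. \tag{1}$$

Switching off the background interactions would help only moderately. The impurity changes the Hamiltonian of an atom at distance $r$ by an operator of norm $|C_6'|/r^6$. It therefore changes the probability of marking that atom by at most $\min(1,|C_6'|\tau/r^6)$, whatever the driving. Integration over the gas bounds the mean signal by

$$G\le c\,\Lambda^{D/6}. \tag{2}$$

Throughout, $c$ and the constants in $O(\cdot)$ are positive and depend only on $D$ and on ratios of interaction coefficients.

Faster growth is known in more structured settings. A perfectly blockaded register allows $G\propto(\Omega\tau)^2$ [8], and a globally driven cellular automaton on a cubic lattice gives $G\propto\tau^3$ [9]. Facilitated avalanches have been proposed for tweezer arrays [10] and observed in gases [11], but off-resonant excitations seed them as well. Lattices with individually addressed sites reach logarithmic times with dipolar interactions [12], and subpolynomial times with van der Waals interactions in three dimensions [13]. We take the advancing front from Refs. [9–11], the use of a summed dipolar field from Ref. [12], and transfer controlled by an impurity from Refs. [1,6,8]. To our knowledge, it is new that cubic and superpolynomial growth can be proved, with false marks excluded, without a lattice or addressing.

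We consider at most $N$ particles, impurities included, frozen at positions $\mathbf r_k$. A background atom has two ground states $|A\rangle,|B\rangle$ and two Rydberg states $|R\rangle,|I\rangle$. The impurities are prepared in $|I\rangle$. Pairs in $RR$, $IR$ and $II$ are shifted by $C_6/r^6$, $C_6'/r^6$ and $C_6''/r^6$, with arbitrary signs and $C_6'\neq0$. Optical pumping empties one level completely into another, by independent spontaneous emission, in a time $t_p$. Other decay is neglected.

We call atoms in $|I\rangle$ *controls*. The background starts in $|A\rangle$, so the impurities are the first controls. Each of the $J$ stages has three steps.

1. Repeat $M$ times: drive $A\leftrightarrow R$ at the unshifted resonance for a time $t$, then pump $R\to B$.
2. Pump $I\to A$. The atoms now in $|A\rangle$ are the marked ones. Impurities of another species return to their ground state and play no further role.
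3. Unless the stage is the last, apply a $\pi$-pulse on $A\leftrightarrow I$, then pump $B\to A$.

At the end $A$ and $B$ are exchanged, and the marked atoms are imaged as in Ref. [3]. Pumping leaves a mixture of configurations, and step 1 conserves the occupations of $|I\rangle$. We may therefore condition on the configuration at the start of every pulse.

The mechanism is simple for one atom. Let $U_k$ be the total shift of its level $|R\rangle$ by the controls. A pulse with Rabi frequency $\Omega$ and area $\theta=\Omega t$ excites it with probability

$$f_k=\theta^2\,\frac{\sin^2y}{y^2},\qquad y^2=\theta^2+\frac{U_k^2t^2}{4}.$$

Far from all controls the atom is eventually pumped away. Near one it stays in $|A\rangle$, becomes a control itself and protects its own neighbors in the next stage. Since every false mark would grow in the same way, we need many-body error bounds that do not deteriorate with the size of the gas.

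We first specify the gas. Fix an error probability $0<\eta<1$ and put $L=\lceil\ln(3JN/\eta)\rceil$. Let the cloud consist of cubic cells of side $a$ with two properties:

- No cell contains more than $\mu$ particles.
- Every cell contains $4L$ background atoms, its *reference atoms*, whose distance from all other particles is at least some $b\le a$.

The remaining atoms may be arbitrarily close to one another.

A Poisson gas with at most one impurity per cell qualifies. Take $a=h\rho^{-1/D}$, where $h$ is the smallest integer with $p_0h^D\ge8L+2$ and $p_0=2^{-D}/e$, and divide each cell into $h^D$ subcubes. Independently and with probability $p_0$, a subcube contains exactly one atom, located in the concentric cube of half the side. That atom is at least $b=\rho^{-1/D}/4$ from all others, unless an impurity shares its subcube. By the Chernoff bounds, a cell has fewer than $4L+1$ such subcubes or more than $2h^D$ atoms with probability at most $e^{-p_0h^D/8}+e^{-h^D/3}\le2e^{-L}$. Take $N$ to be three times the mean atom number. Both properties then hold except with probability $\eta$, with $\mu=2h^D+1$. In particular, $\mu$ and $\rho a^D$ are $O(L)$.

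A ball of radius $r\ge a$ contains at most $\mu(4r/a)^D$ particles. Writing $\min[1,(\ell/r)^6]=\int_{\max(\ell,r)}^\infty6\ell^6s^{-7}ds$, we obtain for any point $\mathbf x$ and any $\ell\ge a$

$$\sum_m\min\!\left[1,\frac{\ell^6}{|\mathbf x-\mathbf r_m|^6}\right]\le\kappa\mu\left(\frac{\ell}{a}\right)^D,\qquad\kappa=2\cdot4^D. \tag{3}$$

We turn to the many-body dynamics of one pulse in step 1. The atoms that start it in $|A\rangle$ evolve under

$$H=\sum_k\left[\Omega(\sigma_k^++\sigma_k^-)+U_kn_k\right]+\sum_{k<m}V_{km}n_kn_m, \tag{4}$$

where $\sigma^+=|R\rangle\langle A|$, $n=|R\rangle\langle R|$, and $V_{km}$ is the $RR$ interaction. For a set $X$ of atoms let $n_X=\prod_{k\in X}n_k$. Let $H_X$ be $H$ without the drive on $X$, which commutes with $n_X$. The state $\psi(s)$ obeys

$$i\partial_s\,n_X\psi=H_X\,n_X\psi+\Omega\sum_{k\in X}\sigma_k^+n_{X\setminus k}\psi .$$

The first term preserves the norm, so induction on $|X|$ gives, for arbitrary $U_k$ and $V_{km}$,

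$$\|n_X\psi(s)\|\le(\Omega s)^{|X|}. \tag{5}$$

Let $\mathcal N\ge1$ bound the effective number of interacting neighbors, $\sum_{m\ne k}\min(1,|V_{km}|t)$, for every $k$. *If $\theta^2\mathcal N\le1$, the exact excitation probability $P_k=\|n_k\psi(t)\|^2$ satisfies*

$$\left|\sqrt{P_k}-\sqrt{f_k}\right|\le4\theta^2\sqrt{\mathcal N}. \tag{6}$$

To prove this, let $\psi'$ evolve with the couplings $V_{km}$ of atom $k$ removed. It obeys Eq. (5) and has $\|n_k\psi'(t)\|^2=f_k$, so it suffices to bound $\delta=\psi-\psi'$. Call an atom $m$ near if $|V_{km}|t>1$ and far otherwise. Let $z$ be the number of near atoms and $z'=t\sum_{\rm far}|V_{km}|$, so that $z+z'\le\mathcal N$.

Let $Q$ project on the states in which $k$ and at least one near atom are excited. With $\Pi=1-Q$ and $W=\sum_{\rm far}V_{km}n_m$, we have

$$i\partial_s\Pi\delta=\Pi H\Pi\,\delta+\Pi HQ\,\delta+\Pi\,n_kW\psi' .$$

The large couplings do not appear in the two source terms. The operator $\Pi HQ$ de-excites either atom $k$ or the only excited near atom, so its norm is at most $\Omega(1+\sqrt z)$. Equation (5) gives

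$$\|Q\delta\|\le2\sqrt z\,(\Omega s)^2,\qquad\|n_kW\psi'\|^2\le(\Omega s)^4\,\frac{z'+\theta^2z'^2}{t^2}.$$

Integrating the source terms and adding $\|Q\delta(t)\|$ yields

$$\|\delta(t)\|\le2\sqrt z\,\theta^2+\tfrac23(\sqrt z+z)\theta^3+\tfrac13(\sqrt{z'}+\theta z')\theta^2\le4\theta^2\sqrt{\mathcal N},$$

which proves Eq. (6).

We now choose the pulses. Given a threshold shift $u$, we set

$$\varepsilon=\frac1{10\sqrt L},\qquad t=\frac2{\varepsilon u},\qquad\theta=\frac{\varepsilon}{4\sqrt{\mathcal N}},\qquad M=\frac{2L}{\theta^2}. \tag{7}$$

Here $\mathcal N\ge\mu$ is an integer that bounds the neighbor sum for the entire gas, and hence for any part of it. The right-hand side of Eq. (6) is then $\varepsilon\theta$.

If $|U_k|t\le1$, then $\sqrt{f_k}\ge0.95\,\theta$, so $P_k\ge\theta^2/2$ in every cycle, whatever happened before. The atom survives step 1 with probability at most $(1-\theta^2/2)^M\le e^{-L}$. If instead $|U_k|\ge u$, then $\sqrt{f_k}\le\varepsilon\theta$ and $P_k\le4\varepsilon^2\theta^2$. Such an atom is lost in step 1 with probability at most $4\varepsilon^2\theta^2M=0.08$. *The background is thus exponentially small in $L$ at any density, at a cost in time that is polynomial in $L$.* Equation (1), by comparison, requires $\tau\propto q^{-1/2}$.

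Losses of different atoms are correlated, but Eq. (5) controls this too. Call a cell *protected* if each of its $\nu=4L$ reference atoms is a control or has $|U_k|\ge u$. Let $F$ be the number of them lost in one cycle. We expand $2^F=\prod_k(1+n_k)$ and use $\nu\theta^2\le\mathcal N\theta^2=\varepsilon^2/16$ to find

$$\langle2^F\rangle\le1+4\varepsilon^2\nu\theta^2+(\nu\theta^2)^2\le\exp\!\left(\tfrac{65}{16}\varepsilon^2\nu\theta^2\right).$$

This holds conditionally in every cycle, so the total loss satisfies $\langle2^{F_{\rm tot}}\rangle\le e^{0.325L}$. By Markov's inequality, $F_{\rm tot}\ge2L$ has probability at most $2^{-2L}e^{0.325L}\le e^{-L}$.

It remains to treat the $\pi$-pulse of step 3, during which close pairs may block each other. For a reference atom, Eq. (3) with $\ell=a$ bounds the sum of the moduli of its $II$ couplings by

$$w=\kappa\mu\max(|C_6'|,|C_6''|)/b^6.$$

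We take the pulse duration $t'=1/(30w)$, that is, the Rabi frequency $\Omega'=15\pi w$. Fix $2L$ marked reference atoms of a cell and pass to the interaction picture of the drive, with state $\tilde\psi$. Let $\hat F$ count how many of these atoms are outside $|A\rangle$ in this picture. At time $t'$ it counts those that have not reached $|I\rangle$.

The vector $e^{\hat F}\tilde\psi$ evolves under the interaction conjugated by $e^{\hat F}$. Pair terms that involve none of the chosen atoms stay Hermitian. The others have total norm at most $2Lwe^2$. Hence $\|e^{\hat F}\tilde\psi(t')\|^2\le\exp(4Lwt'e^2)\le e^L$, and $L$ or more failures occur with probability at most $e^{-2L}e^L=e^{-L}$.

Each stage has at most $3N$ of these failure events. With probability at least $1-3JNe^{-L}\ge1-\eta$, *all* stages therefore obey three rules:

- **(a)** An atom that is not a control and has $|U_k|t\le1$ is not marked.
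- **(b)** A protected cell has at least $2L$ marked reference atoms.
- **(c)** A cell with $2L$ marked reference atoms supplies at least $L$ controls to the next stage.

The amplification factor now follows from geometry. We choose $u=|C_6'|/(2\sqrt D\,a)^6$. All controls shift $|R\rangle$ in the same direction, so one control protects its own cell and every cell touching it. By rules (b) and (c), the marked region gains at least one layer of cells per stage.

Conversely, define $d\ge a$ by $(d/a)^{6-D}=\kappa\mu|C_6'|t/a^6$. By Eq. (3), an atom farther than $d$ from all controls has $|U_k|t\le1$. By rule (a), the marked region advances by at most $d$ per stage. *With probability at least $1-\eta$, no atom farther than $Jd$ from all impurities is marked, and every impurity is surrounded by*

$$G\ge2L\,(2J+1)^D \tag{8}$$

*marked atoms, provided the block of $(2J+1)^D$ cells centered on its cell lies in the cloud.* Impurities more than $2Jd$ apart give disjoint spots. Without impurities, no atom at all is marked.

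For the Poisson gas, Eq. (7) gives $\rho^{6/D}|C_6'|t=O(L^{1/2+6/D})$. Equation (3) with $\ell=\max[a,(|C_6|t)^{1/6}]$ gives $\mathcal N=O(L^{1+D/12})$, and hence $M=O(L^{3+D/12})$. For $t_p\le t$ a stage lasts $O(Mt)$, so

$$G\ge c\left(\frac{\Lambda}{L^\gamma}\right)^D,\qquad\gamma=\frac72+\frac6D+\frac D{12}. \tag{9}$$

In three dimensions $\gamma=23/4$. Up to logarithms, the exponent of $\Lambda$ is then $3$, against $1/3$ in Eq. (1) and $1/2$ in Eq. (2). The spot stays compact: since $d/a=O(L^{1/2})$, the signal is at least $cL^{-3/2}$ times the mean number of atoms within the radius $Jd$. The largest Rabi frequency is $\Omega'=O(L\rho^2|C_6'|)$. Thus $G$ also grows as $(\Omega'\tau)^3$ up to logarithms, which exceeds the quadratic law of a blockaded register [8].

The cascade is faster still if a static electric field polarizes the Rydberg states. Let $D=3$ and replace $r^{-6}$ in all three interactions by $(1-3\cos^2\vartheta)/r^3$. Here $\vartheta$ is the angle to the field axis, and the coefficients are $C_3$, $C_3'\ne0$ and $C_3''$. Repeating the derivation of Eq. (3), with the particle count capped at $N$, gives

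$$\sum_m\min\!\left[1,\frac{\ell^3}{|\mathbf x-\mathbf r_m|^3}\right]\le64\mu\left(\frac\ell a\right)^3(1+\ln N)\le64\mu L\left(\frac\ell a\right)^3 .$$

The argument for Eq. (2) now limits independent atoms to a gain linear in $\tau$, up to a logarithm. Rules (a)–(c) remain valid, with $\mathcal N$ taken from this sum and $w=128\mu L\max(|C_3'|,|C_3''|)/b^3$.

Consider a single impurity at the origin. Let $Z_j$ be the number of controls in stage $j$, so $Z_1=1$, and put

$$\ell_j=44\,a\,Z_j^{1/3},\qquad u=\frac{|C_3'|}{(6\ell_1)^3},\qquad g=22^3L .$$

We show by induction that the controls of stage $j$ lie within $\ell_j$ of the origin and that $Z_{j+1}\ge gZ_j$.

Take a cube of side $\ell_j$, aligned with the cells and the field, centered on the field axis at distance $5\ell_j$. A vector from a control to a point of this cube has a longitudinal component between $3.5\ell_j$ and $6.5\ell_j$, and a transverse one below $1.71\ell_j$. Hence $3\cos^2\vartheta-1\ge1.42$ and $r^3\le304\,\ell_j^3$. All controls contribute with the same sign, and $|U_k|\ge Z_j|C_3'|/(6\ell_j)^3=u$ throughout the cube. The cube contains at least $(\ell_j/2a)^3=22^3Z_j$ whole cells. Rules (b) and (c) therefore give at least $2gZ_j$ marked atoms and $Z_{j+1}\ge gZ_j$.

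An atom beyond the radius $22L^{1/6}\ell_j$ is more than $21L^{1/6}\ell_j$ from every control. Since $ut=20\sqrt L$, it has

$$|U_k|t\le\frac{2Z_j|C_3'|t}{21^3\sqrt L\,\ell_j^3}=\frac{8640}{9261}<1,$$

and it is not marked. The next controls thus lie within $22L^{1/6}\ell_j\le g^{1/3}\ell_j\le\ell_{j+1}$, which completes the induction. Counting the particles in this ball also gives $Z_{j+1}\le g_+Z_j$, with $g_+=3872^3\mu\sqrt L$. All spots and cubes up to stage $J$ therefore lie within the radius $ag_+^{J/3}$.

For the Poisson gas we have $\rho|C_3'|t=O(L^{3/2})$, $\mathcal N=O(L^{5/2})$ and $M=O(L^{9/2})$, and we again assume $t_p\le t$. *If the cloud contains the ball of radius $ag_+^{J/3}$ around the impurity, then with probability at least $1-\eta$ no atom outside that ball is marked and*

$$G\ge2g^J,\qquad\rho|C_3'|\tau\le c\,JL^6. \tag{10}$$

Now take a cubic cloud centered on the impurity, fix $\eta$, and use the largest $J$ that fits. Since $g\propto L$ and $g_+=O(L^{3/2})$, at least $N^{2/3-o(1)}$ atoms are marked in a time $O(\ln^7N)/(\rho|C_3'|)$. Equivalently, $G\ge\exp[c(\rho|C_3'|\tau)^{1/7}]$. This also surpasses the cubic growth of the globally driven lattice amplifier [9].

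We finally discuss experiments. The impurity has to survive only the first stage, because the controls are renewed afterwards. Our constants, however, were chosen for ease of proof. With $M=3200L^2\mathcal N$, a stage would outlast both the Rydberg lifetime and the time for which a real gas is frozen. Step 3 also needs a Rabi frequency above the interaction at the mean spacing. Equations (9) and (10) establish scaling laws within the frozen-gas model, and we do not claim that the cascade is useful at gains of $10$–$100$.

The repeated erasure of false marks does carry over to that regime. Apply the Raman step of Ref. [3] $K$ times. Between passes, remove the atoms left in $|A\rangle$ and return the flipped ones to $|A\rangle$. For this variant we work with the fourth-order effective Hamiltonian of Ref. [3], with repulsive interactions and $\Delta>0$.

That Hamiltonian is diagonal in the states $(|A\rangle\pm|B\rangle)/\sqrt2$. In one pass, atom $k$ therefore flips with probability $\langle\sin^2(\Phi_k/2)\rangle$, where

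$$\Phi_k=\pi\left(1-\frac\Delta{\Delta_k}\right)+\sum_m\chi_{km}p_m,\qquad\chi_{km}=\frac{\pi\Omega^2\Delta\,V_{km}(\Delta_k+\Delta_m)}{\Delta_k^2\Delta_m^2(\Delta_k+\Delta_m+V_{km})}.$$

Here $\Delta_k=\Delta+U_k$, and the $p_m\in\{0,1\}$ are independent fair bits, one for each other atom still present. Let $\chi^0_{km}$ denote the values without impurity. In that case the flip probability is at most $\langle\Phi_k^2\rangle/4$, which is bounded by

$$q_k=\frac1{16}\left[\Big(\sum_m\chi^0_{km}\Big)^2+\sum_m(\chi^0_{km})^2\right]. \tag{11}$$

In the continuum limit the first term is the background found in Ref. [3]. Removing atoms only lowers this bound, so the background after $K$ passes is at most $q_k^K$.

Near an impurity, the inequality $(\Delta_k+\Delta_m)/2\Delta\le\Delta_k\Delta_m/\Delta^2$ gives $\chi_{km}\le\chi^0_{km}\Delta/\Delta_k$. For $q_k\le1$ it follows that $|\pi-\Phi_k|\le\pi\Delta/\Delta_k\le\pi(r/R_c')^6$, where $r$ is the distance to the impurity. The atom survives all passes with probability at least $1-K\pi^2(r/R_c')^{12}/4$. Integration in three dimensions yields $G\ge2.6\,\rho R_c'^3K^{-1/4}$, compared with $4.9\,\rho R_c'^3$ for one pass [3].

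For $q_k=10^{-2}$, four passes thus retain more than a third of the gain and reduce the background to at most $10^{-8}$ in this model. Spending the same time on one slower pass, at the same $\rho$ and $\Delta$, gives about $6\times10^{-4}$.

In summary, uniform pulses and optical pumping suffice to amplify one impurity in a random gas cubically in time with van der Waals interactions, and superpolynomially with dipolar ones, while false marks are excluded with high probability. It remains open whether the constants can be brought within experimental reach, and whether a van der Waals gas can attain the subpolynomial times of addressed lattices [13].

---

[1] M. Saffman and T. G. Walker, Phys. Rev. A **72**, 042302 (2005).

[2] M. Müller, I. Lesanovsky, H. Weimer, H. P. Büchler, and P. Zoller, Phys. Rev. Lett. **102**, 170502 (2009).

[3] B. Olmos, W. Li, S. Hofferberth, and I. Lesanovsky, Phys. Rev. A **84**, 041607(R) (2011); arXiv:1106.4444.

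[4] G. Günter *et al.*, Phys. Rev. Lett. **108**, 013002 (2012); arXiv:1106.5443.

[5] D. Petrosyan, S. Norrell, C. Poole, and M. Saffman, arXiv:2406.07356.

[6] S. Schmidt, A. Thielmann, T. Niederprüm, and H. Ott, arXiv:2505.15473.

[7] K. Srakaew *et al.*, arXiv:2608.06970.

[8] Y. Vaknin, R. Finkelstein, O. Firstenberg, and A. Retzker, arXiv:2604.13158.

[9] C. A. Pérez-Delgado, M. Mosca, P. Cappellaro, and D. G. Cory, Phys. Rev. Lett. **97**, 100501 (2006).

[10] C. Nill, A. Cabot, A. Trautmann, C. Groß, and I. Lesanovsky, arXiv:2311.16365.

[11] C. Simonelli *et al.*, arXiv:1602.01257.

[12] Z. Eldredge *et al.*, Phys. Rev. Lett. **119**, 170503 (2017).

[13] M. C. Tran *et al.*, Phys. Rev. X **11**, 031016 (2021).
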